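\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\tor}{(\C^\times)^{2}}
\newcommand{\rp}{{\mathbb R}{\mathbb P}}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\pline}{\mathbb{P}^1}
\newcommand{\cF}{\mathcal F}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\dd}{\partial}
\newcommand{\logf}{\div}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator*{\mean}{mean}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Area}{Area}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}
\title{Factorization of planar log-fronts}
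\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The inverse problem for frozen boundaries}

Two curves $P,Q\subset\tor$ determine a third one, their \emph{log-front}
$$
P\logf Q=\left\{\tau\in\tor \,\big|\, \textup{$\tau Q$ is tangent to $P$}\right\}.
$$
Mikhalkin and Okounkov \cite{MO} introduced it as the algebraic model of
a frozen boundary. In the theory of random surfaces \cite{Burg}, the
curve $P$ is the spectral curve of a periodic dimer model and records its
microscopic weights, while $Q$ records the boundary conditions. Suitably
scaled, the facets of a volume-constrained limit shape are bounded by arcs
along which $(e^x,e^y)\in P\logf Q$.

The formulas of \cite{MO} lead from $P$ and $Q$ to the log-front. This
note is about the way back. Suppose we see a small arc of the boundary
of one facet, and know neither the weights nor the boundary conditions.
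Can we find $P$ and $Q$?

\subsection{Reconstruction}

Some ambiguity is unavoidable. Writing $Q^{-1}$ for the image of $Q$
under inversion in the group $\tor$, the pairs
\begin{equation}\label{triv}
(\tau P,\ \tau Q)\,,\qquad (\tau Q^{-1},\ \tau P^{-1})\,,\qquad \tau\in\tor\,,
\end{equation}
all have the same log-front. We call them \emph{equivalent} to $(P,Q)$.

A more serious obstacle is the double duality
$R\subset P'\logf(P'\logf R)$ of \cite{MO}, by which any curve $R$ lies
in a log-front whose first term is an arbitrary curve $P'$. The second
term $P'\logf R$, however, tends to have many cusps. We will see that
forbidding cusps removes the obstacle.

Theorem \ref{Tarc} says that if $P$ is a generic plane curve of degree at
least $5$, and $Q$ is \emph{any} curve without cusps, then every arc of
$P\logf Q$ determines $(P,Q)$, up to equivalence, among all pairs of this
kind. The genericity condition is explicit and involves $P$ alone. This
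matters in applications, where $Q$ depends on $P$.

\subsection{Factorization}

Spectral curves of dimer models are Harnack curves \cite{KOS,KO1}, and
those which come from symmetric weights need not be generic. To deal with
them, we treat the log-front as a multiplication of curves.
Theorem \ref{Tufd} says that this multiplication has unique
factorization into primes. Theorem \ref{Tprime} says that Harnack curves
are prime, apart from units and a possible exception in genus one. It
follows that every smooth Harnack curve of lattice width at least $3$,
transverse to the boundary, can be recovered from any of its
irreducible log-fronts with a curve without cusps, see
Theorem \ref{THar}.

This falls short of a complete solution of the inverse problem. We
have no result when $P$ is special and, at the same time, the log-front
is reducible. Also, our statements are algebraic: we do not discuss
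which boundary conditions lead to an algebraic curve $Q$ without cusps.

\subsection{Earlier work}

The direct problem has been studied extensively, see
\cite{Burg,MO} and, for recent work, \cite{BB,Pi}. Section 4.4 of
\cite{MO} explains how the frozen boundary fixes the boundary points
of $Q$ when $P$ is known.

The idea of regarding a fiber of the Gau\ss\ map as a set of weights,
permuted by the monodromy, is taken from the work of Kr\"amer
\cite{Kr1,Kr2}. There and in \cite{JKLM} it is combined with Tannakian
groups to decide whether a subvariety of an abelian variety is a sum.
Here the place of Tannakian groups is taken by a form of the Pl\"ucker
formula of \cite{MO} and by the real geometry of Harnack curves. The units
of our multiplication are, up to isogeny, the curves with birational
logarithmic Gau\ss\ map described by Kapranov \cite{Ka}. The uniqueness
in Theorem \ref{Tufd} rests on the standard argument for direct products
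of polytopes.

\section{Preliminaries}

\subsection{Logarithmic Gau\ss\ map}

By a \emph{curve} we mean an irreducible algebraic curve $P\subset\tor$
which is not a coset of a subtorus. Let $\Pt$ be its compact
normalization. The points of $\Pt$ that map to $\tor$ are called
\emph{finite}; the others form the \emph{boundary} $\dd P$. We say that
$P$ has \emph{no cusps} if all its branches at finite points are smooth.
Multiple points are allowed.

The logarithmic Gau\ss\ map
$$
\gamma_P=\frac{z\,\dd_zP}{w\,\dd_wP}=-\frac{d\log w}{d\log z}\,:\quad \Pt\to\pline
$$
is nonconstant. We denote its degree by $N_P$, and the number of finite
points in $\gamma_P^{-1}(t)$, counted without multiplicity, by $n_P(t)$.

\begin{prop}[cf.\ \cite{MO}, Section 2.4]\label{Pthree}
If $P$ has no cusps and $\Pt$ has genus $g$, then
$N_P=2g-2+|\dd P|$ and
\begin{equation}\label{three}
\sum_{t\in\pline}\left(1-\frac{n_P(t)}{N_P}\right)=3\,.
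\end{equation}
\end{prop}

\begin{proof}
The forms $d\log z$ and $d\log w$ are sections of $K_{\Pt}(\dd P)$. They
have no common zero at a finite point, since there are no cusps. They have
none at a boundary point, since one of them has a nonzero residue there.
Hence $N_P=\deg K_{\Pt}(\dd P)=-\chi(\Pt\setminus\dd P)$. On the other hand,
$$
\chi(\Pt\setminus\dd P)=2N_P-\sum_t\big(N_P-n_P(t)\big)\,. \qedhere
$$
\end{proof}

\subsection{Curves as Galois orbits}

Let $\K$ be an algebraic closure of $\C(t)$, let $\Gamma$ be its Galois
group over $\C(t)$, and set
$$
\cF=\left\{(z,w)\in(\K^\times)^2 \,\Big|\,
t\,\frac{d\log z}{dt}+\frac{d\log w}{dt}=0\right\}.
$$
This is a multiplicative group, on which $\Gamma$ acts, and it contains
the constants $\tor$. We write $\Gamma_f$ for the stabilizer of $f$.

A nonconstant element of $\cF$ traces a curve and parametrizes it by the
value $t$ of the Gau\ss\ map. Conversely, the $N_P$ branches of
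$\gamma_P^{-1}$ form a $\Gamma$-orbit
$$
W_P\subset\cF\,.
$$
Curves are thus the same as orbits of nonconstant elements.

The curve $\tau Q$ is tangent to $P$ when $\tau=p/q$ for two points with
the same Gau\ss\ image. Therefore the one-dimensional components of
$P\logf Q$ are the nonconstant orbits in
\begin{equation}\label{quot}
\left\{\,p/q \;\big|\; p\in W_P,\ q\in W_Q\right\}.
\end{equation}
We call the log-front \emph{irreducible} if \eqref{quot} is a single
nonconstant orbit. This means that $Q$ is not a dilate $\tau P$ of $P$ and
that the curve $P\logf Q$ is irreducible. For example, suppose that $Q$ is
not a dilate of $P$ and that $\gamma_P$, $\gamma_Q$ have no common
branchpoint. Then their Galois closures are linearly disjoint, so the
log-front is irreducible.

The groups $\cF$ and $\tor$ are divisible and have the same torsion, so
$$
V=\cF\big/\tor
$$
is a vector space over $\Q$. We write it additively and denote the class
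of $f$ by $\bar f$. Every vector of $V$ has a finite orbit. If no
$\tau\neq1$ satisfies $\tau P=P$, then $W_P$ embeds in $V$.

\subsection{Ramification}

For every $t\in\pline$, fix an embedding of $\K$ in the field of Puiseux
series at $t$. It gives a local monodromy $\sigma_t\in\Gamma$ and a linear
map
$$
v_t:V\to\Q^2\,,
$$
which records the orders of vanishing of $z$ and $w$. If all $v_t$ vanish
on the whole orbit of $\bar f$, then the coordinates of $f$ have no zeros
or poles, and $f$ is constant.

Let $\ell_t(x)$ be the length of the $\sigma_t$-orbit of $x$. The points of
$\gamma_P^{-1}(t)$ are the $\sigma_t$-orbits in $W_P$, and the finite
points are those on which $v_t=0$. Hence
\begin{equation}\label{nt}
\frac{n_P(t)}{N_P}=\mean_{p\in W_P}\ \frac{[\,v_t(\bar p)=0\,]}{\ell_t(p)}\,,
\end{equation}
where the bracket equals $1$ if the condition holds and $0$ otherwise.

For a finite transitive $\Gamma$-set $X$, put
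$$
\ram(X)=\sum_t\ \mean_{x\in X}\left(1-\frac1{\ell_t(x)}\right).
$$
An equivariant map of transitive sets preserves the uniform measure and
does not increase $\ell_t$. So \eqref{three} and \eqref{nt} give the
following.

\begin{lem}\label{Lram}
If $Q$ has no cusps and $W_Q$ maps equivariantly onto $X$, then
$\ram(X)\le3$.
\end{lem}

\subsection{Harnack curves}\label{sHar}

A real curve $P$ is a \emph{Harnack curve} if the map
$\Log(z,w)=(\log|z|,\log|w|)$ is at most two-to-one on $P$. We need the
following facts, see \cite{Mi,MR} and the Appendix of \cite{MO}.
\begin{itemize}
\item[(H1)] The only singularities of $P$ are isolated real nodes. In
particular, $P$ has no cusps.
\item[(H2)] We have $\gamma_P^{-1}(\rp^1)=\R\Pt$, and $\gamma_P$ is
unramified over $\rp^1$.
\item[(H3)] The real locus $\R\Pt$ has $g+1$ components. One of them, the
\emph{main} component, contains $\dd P$. The boundary points
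belonging to one edge of the Newton polygon are consecutive on it.
\item[(H4)] Each of the other components, and each arc of the main
component between consecutive boundary points, is mapped by $\Log$
bijectively onto the boundary of a convex region.
\end{itemize}
By (H4), the map $\gamma_P$ has degree $2$ on every component other than
the main one. For the same reason, two consecutive boundary points of one
edge are also consecutive in their fiber of $\gamma_P$.

For a Harnack curve, $W_P$ embeds in $V$. Indeed, let $\tau P=P$ and
$\tau\ne1$. Then $\tau$ has finite order, so $\Log(\tau)=0$. Hence
$\tau$ takes every non-real point of $P$ to its complex conjugate, which
a holomorphic map cannot do.

\section{Multiples of a wide curve}

\begin{defn}
A curve $P$ is \emph{wide} if it has no cusps and every fiber of
$\gamma_P$ contains more finite points than boundary points.
\end{defn}

Both reconstruction theorems depend on the next statement. Informally, it
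says that multiplying a wide curve by anything independent of it creates
cusps.

\begin{prop}\label{Pwide}
Let $P$ be wide and let $C$ be a curve without cusps. Let
$$
c=p^{\pm1}\,y\,,\qquad c\in W_C\,,\quad p\in W_P\,,\quad y\in\cF\,.
$$
Suppose that $\Gamma_c$ fixes $p$ and that $\Gamma_{\bar y}$ is
transitive on $W_P$. Then $y$ is constant.
\end{prop}

\begin{proof}
Let $Y\subset V$ be the orbit of $\bar y$. By the two hypotheses,
$gc\mapsto(gp,g\bar y)$ is a well-defined equivariant map of $W_C$
onto $W_P\times Y$. Formula \eqref{nt} gives
$$
\frac{n_C(t)}{N_C}\ \le\ \mean_{x\in Y}\ \mean_{f\in W_P}\
\frac{[\,v_t(\bar f)=\mp v_t(x)\,]}{\ell_t(f)}\,.
$$
If $v_t(x)=0$, the inner mean equals $n_P(t)/N_P$. If $v_t(x)\ne0$, it is
at most the number of boundary points in $\gamma_P^{-1}(t)$ divided by
$N_P$, and this is strictly less than $n_P(t)/N_P$.

Thus $n_C(t)/N_C\le n_P(t)/N_P$ for every $t$, with equality only if $v_t$
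vanishes on $Y$. Both curves satisfy \eqref{three}, so equality holds for
all $t$. Hence $y$ is constant.
\end{proof}

\section{Reconstruction from an arc}

\subsection{Statement}

\begin{defn}
A curve $P$ is \emph{generic} if its closure in $\cp^2$ is smooth of degree
$d\ge5$, meets the coordinate triangle transversally in $3d$ distinct
points, and the local monodromy of $\gamma_P$ at each branchpoint is a
transposition.
\end{defn}

\begin{thm}\label{Tarc}
Let $P$ and $P'$ be generic curves and let $Q$ and $Q'$ be arbitrary
curves without cusps. If $P\logf Q$ and $P'\logf Q'$ have an arc in
common, then the pairs $(P,Q)$ and $(P',Q')$ are equivalent.
\end{thm}

\subsection{Generic curves}

We first justify the name.

\begin{lem}\label{Lgen}
For $d\ge5$, the generic curves contain a Zariski open dense set of curves
of degree $d$. In particular, almost all Harnack curves of degree $d$
are generic.
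\end{lem}

\begin{proof}
The map $\gamma_P$ takes the value $t$ with multiplicity $k$ at a finite
point when $P$ has contact of order $k+1$ there with the germ
$t\log z+\log w=\textup{const}$. Forms of degree $d\ge5$ separate all
subschemes of length at most $6$. So a point of multiplicity at least $3$
imposes $4$ independent linear conditions, depending on $3$ parameters. Two
critical points with the same value impose $6$ conditions, depending on
$5$ parameters. A general curve has neither.

Smooth Harnack curves transverse to the axes form a nonempty open set of
real curves, and by (H2) they have no critical points on the boundary.
Hence a general curve has none there either.
\end{proof}

For a generic curve, $N_P=d^2$ and $\gamma_P$ has $3d(d-1)$ branchpoints.
Therefore
\begin{equation}\label{ramP}
N_P\ge25\,,\qquad \ram(W_P)=3-\frac3d\ge\frac{12}5\,.
\end{equation}
Every fiber has at least $d^2-1$ points, and at most $d$ of them lie on
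the boundary. So $P$ is wide.

The monodromy group of $\gamma_P$ is transitive and generated by
transpositions, so it is the full symmetric group of $W_P$. The covering
then has no automorphisms, and $W_P$ embeds in $V$.

\begin{lem}\label{Lcover}
If $P$ and $P'$ are generic and $W_P\cong W_{P'}$ as $\Gamma$-sets, then
$P'=\tau P$ for some $\tau\in\tor$.
\end{lem}

\begin{proof}
The hypothesis gives an isomorphism of the two projective curves which
commutes with the Gau\ss\ maps. A smooth plane curve of degree $d\ge4$ has
only one plane model of that degree, up to projective transformations
\cite[Appendix A]{ACGH}. So we may regard $P$ and $P'$ as one curve $F=0$,
written in two systems of homogeneous coordinates $x_i$ and $x'_i$. Put
$$
D_i=x_i\frac{\dd}{\dd x_i}\,,\qquad D'_i=x'_i\frac{\dd}{\dd x'_i}\,.
$$

The Gau\ss\ map equals both $(D_1F:D_2F)$ and $(D'_1F:D'_2F)$. By
transversality, neither pair has a common zero on the curve. Hence there are
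constants $c\ne0$ and $c_i$ such that
$$
(D'_i-cD_i)F=c_iF\,,\qquad i=1,2\,.
$$
The partial derivatives of $F$ form a regular sequence of degree
$d-1>1$, so they satisfy no relation with linear coefficients. It follows
that $D'_i-cD_i$ is a multiple of the Euler field.

As linear operators, both $D_i$ and $D'_i$ have eigenvalues $(1,0,0)$. This
forces $D'_i=D_i$ for $i=1,2$, and then also for $i=0$. Thus each $x'_i$ is
proportional to $x_i$.
\end{proof}

Let $P$ be generic. We say that $q\in\cF$ is \emph{tied} to $P$ if
$\Gamma_q$ is not transitive on $W_P$.

\begin{lem}\label{Ltied}
Let $Q$ be a curve without cusps and let $q\in W_Q$.
\begin{itemize}
\item[(a)] If $q$ is tied to $P$, then $\Gamma_q$ fixes one point of $W_P$
and is transitive on the others.
\item[(b)] If $q$ is tied to two generic curves $P$ and $P'$, then
$W_P\cong W_{P'}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $N=N_P$. If (a) fails, then $\Gamma_q$ preserves a subset of $W_P$ of
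some size $k$ with $2\le k\le N-2$. So $W_Q$ maps onto the set $X$ of all
$k$-element subsets. A transposition moves the fraction
$2k(N-k)/N(N-1)$ of them. By \eqref{ramP},
$$
\ram(X)=\ram(W_P)\,\frac{k(N-k)}{N-1}\ \ge\ \frac{12}5\cdot\frac{23}{12}\ >3\,,
$$
contrary to Lemma \ref{Lram}.

To prove (b), let $S$ and $S'$ be the standard representations of the
symmetric groups of $W_P$ and $W_{P'}$, viewed as representations of
$\Gamma$. If $S\cong S'$, then the two actions differ by an isomorphism of
symmetric groups which preserves transpositions. Such an isomorphism comes
from a bijection of the sets. Thus
\begin{equation}\label{SS}
S\cong S'\quad\Longleftrightarrow\quad W_P\cong W_{P'}\,.
\end{equation}
Suppose that $S\not\cong S'$. Then $W_P\times W_{P'}$ is transitive and,
by (a), $W_Q$ maps onto it. Each $\sigma_t$ fixes at least $N-2$ points of
$W_P$. Averaging separately over the moved and the fixed points, we get
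$$
\ram(W_P\times W_{P'})\ \ge\ \ram(W_P)+\left(1-\frac2N\right)\ram(W_{P'})\ >3\,,
$$
again contrary to Lemma \ref{Lram}.
\end{proof}

\subsection{Proof of Theorem \ref{Tarc}}

The two log-fronts have a common component. So there are elements
$p,q,p',q'$ of $W_P,W_Q,W_{P'},W_{Q'}$ such that
\begin{equation}\label{rel}
p/q=p'/q'\quad\textup{is not constant}.
\end{equation}

Let $s_i\in S$, $i\in W_P$, be the standard vectors. Their sum is zero and
any four of them are linearly independent. Write the $S$-isotypic part of
$V$ as $S\otimes M$. For $f\in\cF$, let $e(f)$ be the projection of
$\bar f$ to this part. Since $W_P$ embeds in $V$,
$$
e(i)=s_i\otimes m_P\,,\qquad i\in W_P\,,
$$
for some $m_P\neq0$. The vector $e(q)$ is fixed by $\Gamma_q$. It therefore
vanishes unless $q$ is tied to $P$. If $q$ is tied to $P$, then
$e(q)=s_i\otimes m$, where $i$ is the fixed point of Lemma \ref{Ltied}(a).
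The same is true of $q'$. Let $e'$ be the analogous projection for $P'$.

\smallskip
\emph{First case: $W_P\not\cong W_{P'}$.} By \eqref{SS},
$e(p')=e'(p)=0$. Applying $e$ and $e'$ to \eqref{rel}, we see that one of
$q,q'$ is tied to $P$ and one is tied to $P'$. Call them $c$ and $c'$. By
Lemma \ref{Ltied}(b), neither is tied to both curves. Hence
$\{c,c'\}=\{q,q'\}$ and $e(c')=e'(c)=0$. Set
$$
y=q/p=q'/p'\quad\textup{if $c=q$}\,,\qquad\qquad
y=q'p=qp'\quad\textup{if $c=q'$}\,.
$$
Then $c=p^{\pm1}y$ and $c'=(p')^{\pm1}y$.

The second equation gives $e(y)=0$, and so $e(c)=\pm s_p\otimes m_P$. Thus
$\Gamma_c$ fixes $p$. Symmetrically, $\Gamma_{c'}$ fixes $p'$ and
therefore fixes $y$. As $\Gamma_{c'}$ is transitive on $W_P$,
Proposition \ref{Pwide} shows that $y$ is constant. By \eqref{rel}, this
excludes $c=q$. So $c=q'$ and
$$
(P',Q')=(y\,Q^{-1},\ y\,P^{-1})\,.
$$

\smallskip
\emph{Second case: $W_P\cong W_{P'}$.} By Lemma \ref{Lcover}, we may
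replace $(P',Q')$ by an equivalent pair and assume that $P'=P$. If $p=p'$,
then $q=q'$ and $Q=Q'$.

Let $p\ne p'$. Write $e(q)=s_i\otimes m$ and $e(q')=s_j\otimes m'$, where
$m$ and $m'$ may be zero. By \eqref{rel},
$$
s_i\otimes m-s_j\otimes m'=(s_p-s_{p'})\otimes m_P\,.
$$
Linear independence shows that $m,m'\ne0$ and $\{i,j\}=\{p,p'\}$. Set
$$
y=q/p=q'/p'\quad\textup{if $i=p$}\,,\qquad\qquad
y=qp'=q'p\quad\textup{if $i=p'$}\,.
$$
Then $q=i^{\pm1}y$ and $q'=j^{\pm1}y$, so both $\Gamma_q$ and
$\Gamma_{q'}$ fix $y$. They are transitive on the complements of $i$ and of
$j$, respectively. Since $i\ne j$, together they are transitive on $W_P$.
By Proposition \ref{Pwide}, $y$ is constant. By \eqref{rel}, this excludes
$i=p$. So $i=p'$ and $Q=y\,P^{-1}=Q'$. The theorem is proved.

\subsection{Frozen boundaries}

\begin{cor}
Let $P$ be a generic Harnack curve and let $Q$ be a curve without cusps
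which is not a dilate of a Harnack curve. Then any arc of the curve
$\{(e^x,e^y)\in P\logf Q\}$ determines $(P,Q)$, among all such pairs, up to
a common dilation.
\end{cor}

\begin{proof}
Inversion preserves Harnack curves, so the second pair in \eqref{triv}
does not have a Harnack curve as its first term.
\end{proof}

By \cite{KO1}, Harnack curves of degree $d$ are the spectral curves of the
hexagonal lattice with $d\times d$ periodic weights. Dilating $P$ amounts
to applying a magnetic field, which has no effect once the boundary
conditions are fixed \cite{KOS}. The remaining ambiguity is thus the one
already present in the dimer model.

\section{Factorization of log-fronts}

\subsection{Unique factorization}

Call a $\Gamma$-orbit in $V$ \emph{centered} if the sum of its elements is
zero. The image of $W_P$ in $V$ becomes a centered orbit $X_P$ after we
subtract its barycenter. Every nonzero centered orbit arises in this way
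from some curve. If $R=P\logf Q$ is irreducible, then
\begin{equation}\label{XR}
X_R=X_P+X_{Q^{-1}}\,,
\end{equation}
where the right-hand side is the set of all pairwise sums.

A nonzero centered orbit is \emph{prime} if it is not the sum of two
nonzero centered orbits. A curve $P$ is prime if $X_P$ is prime, and it is a
\emph{unit} if $X_P=\{0\}$. For example, a line is a unit.

\begin{thm}\label{Tufd}
Every centered orbit $X$ is a sum $X_1+\dots+X_r$ of primes. The primes are
unique up to order and their spans are linearly independent. In particular,
the prime factors of an irreducible log-front $P\logf Q$ are those of $P$
together with those of $Q^{-1}$.
\end{thm}

\begin{proof}
Let $A$ and $B$ be centered orbits such that $A+B$ is one orbit. Choose a
$\Gamma$-invariant Euclidean structure on the real span of $A\cup B$. The
numbers $|a|$, $|b|$ and $|a+b|$ do not depend on $a\in A$ and $b\in B$.
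Hence neither does $\langle a,b\rangle$, and its mean is zero. So the spans
of $A$ and $B$ are orthogonal and $A+B\cong A\times B$. Existence and
independence follow by induction on the dimension.

Now let $X=\sum X_i=\sum Y_j$ be two prime factorizations. Denote the real
spans of the factors by $E_i$ and $F_j$, and the corresponding projections
by $\pi_i$ and $\pi'_j$. The convex hull of $X$ is a direct product of
polytopes in two ways. So each of its edges is parallel to some $E_i$ and
to some $F_j$. The edges parallel to $E_i$ span $E_i$, and therefore
$$
E_i=\bigoplus_j\, E_i\cap F_j\,.
$$
In particular, $\pi_i$ commutes with $\pi'_j$.

The set $X$ is closed under the operation
$(x,y)\mapsto\pi'_jx+(1-\pi'_j)y$, and hence so is $X_i=\pi_iX$. This means
that
$$
X_i=\pi'_jX_i+(1-\pi'_j)X_i\,.
$$
Both summands are centered orbits, so one of them is zero. Thus each $E_i$
lies in one of the $F_j$. By symmetry, the two decompositions of the span
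coincide, and so do the factors.
\end{proof}

\subsection{Harnack curves are prime}

\begin{thm}\label{Tprime}
Let $P$ be a Harnack curve with $N_P>1$. Then $P$ is prime, except possibly
when $N_P=4$ and $\Pt$ has genus $1$.
\end{thm}

\begin{proof}
Suppose that $X_P=X_1+X_2$ with $N_i=|X_i|\ge2$. Then
$W_P\cong X_1\times X_2$ and $N_P=N_1N_2$.

By (H2), the elements of $W_P$ can be realized as germs at a point of
$\rp^1$ and continued along this circle. We use this continuation to define
$v_t$ for real $t$. One full turn gives a monodromy $\rho$. Its cycles on
$W_P$ correspond to the components of $\R\Pt$, and the length of a cycle is
the degree of $\gamma_P$ on that component.

The orbit $X_1$ has at least two elements and lies in the span of $X_P$. So
$v_t$ is nonconstant on $X_1$ for some $t\in\gamma_P(\dd P)$. For every
$x_2\in X_2$, there is then an $x_1\in X_1$ such that $v_t$ does not vanish
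at the element $(x_1,x_2)$ of $W_P$. By (H3), this element belongs to the
main cycle. Hence the main cycle projects onto $X_2$, and $\rho$ is
transitive on $X_2$. In the same way, $\rho$ is transitive on $X_1$.

It follows that $\rho$ has $\gcd(N_1,N_2)$ cycles on $W_P$, all of length
$\lcm(N_1,N_2)$. If $g\ge1$, one of these cycles has length $2$. Then
$N_1=N_2=2$ and $g=1$.

It remains to exclude $g=0$. In this case $\rho$ identifies $W_P$ with
$\Z/N$, where $N=N_P$. Let $t$ be the value of $\gamma_P$ at the boundary
points of an edge $E$ of the Newton polygon. On $W_P$ we have
$v_t(j)=u(j)\,\mathbf n$, where $\mathbf n$ is normal to $E$. By Section
\ref{sHar}, the function $u$ is positive on one cyclic interval $A_+$,
negative on another interval $A_-$, and zero elsewhere. These intervals
consist of the boundary points of $E$ and of the opposite edge, if there is
one.

Since $v_t$ is linear, $u$ is the sum of a function of period $N_1$ and a
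function of period $N_2$. Both are orthogonal to the character
$j\mapsto\zeta^j$, where $\zeta=e^{2\pi i/N}$. Therefore
$$
\sum_{j\in A_+}|u(j)|\,\zeta^j=\sum_{j\in A_-}|u(j)|\,\zeta^j\,.
$$
Suppose that both intervals have fewer than $N/2+1$ elements. Then the two
sides lie in convex cones of angle less than $\pi$ which meet only at the
origin, and the left-hand side is not zero. This is impossible.

So each edge direction has an edge with at least $N/2+1$ boundary points.
The polygon has at least two edge directions and at least three edges,
which gives $|\dd P|\ge N+3$. But $|\dd P|=N+2$ by
Proposition \ref{Pthree}.
\end{proof}

\subsection{Reconstructing a Harnack curve}

\begin{thm}\label{THar}
Let $P$ be a smooth Harnack curve, transverse to the toric boundary, whose
Newton polygon $\Delta_P$ has lattice width at least $3$. Let $Q$ be any
curve such that $P\logf Q$ is irreducible. Suppose that
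$$
P\logf Q=P'\logf Q'\,,
$$
where $P'$ and $Q'$ have no cusps and are not dilates of each other. Then
$(P',Q')$ is equivalent to $(P,Q)$.
\end{thm}

\begin{proof}
Let $E$ be an edge of $\Delta_P$ and let $E'$ be the opposite edge or
vertex. Denote their lattice lengths by $|E|$ and $|E'|$. The polygon contains
the trapezoid spanned by $E$ and $E'$, so
$$
N_P=2\Area(\Delta_P)\ \ge\ 3\big(|E|+|E'|\big)\,.
$$
The corresponding fiber of $\gamma_P$ is unramified and contains $|E|+|E'|$
boundary points. Hence $P$ is wide.

A lattice polygon of area $2$ with an interior lattice point has width
$2$. So $P$ is not the exception of Theorem \ref{Tprime}, and it is prime.
By \eqref{XR} and Theorem \ref{Tufd}, $X_P$ is a prime factor of $P'$ or of
$(Q')^{-1}$. Passing to an equivalent pair, we may assume that
$$
X_{P'}=X_P+Y\cong X_P\times Y
$$
for some centered orbit $Y$.

Take $c\in W_{P'}$, let $p\in W_P\cong X_P$ be its first component, and set
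$y=c/p$. Then $\Gamma_c$ fixes $p$. The class $\bar y$ differs from the
second component of $c$ by an invariant vector. Since $X_P\times Y$ is one
orbit, $\Gamma_{\bar y}$ is transitive on $W_P$. By
Proposition \ref{Pwide}, $y$ is constant. After a dilation we may assume
that $P'=P$.

Now Theorem \ref{Tufd} gives $X_Q=X_{Q'}$. Write an element of the
log-front as $p/q=p'/q'$, where $p,p'\in W_P$, $q\in W_Q$ and
$q'\in W_{Q'}$. The spans of $X_P$ and $X_Q$ are independent, so $p=p'$.
Hence $q=q'$ and $Q=Q'$.
\end{proof}

\subsection{Example}

A curve without cusps need not be prime. Take
$$
P=1+z+w+\lambda zw\,,\qquad Q=1+z+w+\mu zw\,,
$$
where $\lambda$ and $\mu$ are distinct and different from $0$ and $1$. The
map $\gamma_P$ has degree $2$ and branchpoints
$$
-\frac{1\mp\sqrt\lambda}{1\pm\sqrt\lambda}\,.
$$
These differ from the branchpoints of $\gamma_Q$. So the log-front is
irreducible and, by Theorem \ref{Tufd}, birational to the fiber product of
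$\Pt$ and $\Qt$ over $\pline$, which has genus $1$. Its equation is
$$
(a+\mu-b-\lambda ab)^2=4a\,(\mu-\lambda b)(1-b)\,.
$$
A curve of bidegree $(2,2)$ and geometric genus $1$ is smooth. Thus this
log-front is a smooth curve with two prime factors, and it has the degree and
genus singled out in Theorem \ref{Tprime}. There is no conflict with
Proposition \ref{Pwide}: two fibers of $\gamma_P$ consist entirely of
boundary points, so $P$ is not wide.

\end{document}
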